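\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Isometries on noncommutative symmetric spaces]{A short proof of the elementary form of isometries on noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46L52, 47B15}

\begin{abstract}
Let $\cM$ be a semifinite von Neumann algebra which is atomless, or atomic with all atoms of the same trace. Fang, Guo, Huang and Sukochev proved that, for $\sigma$-finite algebras of this kind, surjective isometries between non-Hilbertian strongly symmetric spaces with the Fatou property are of elementary form. We give a short self-contained proof. It rests on the identity $[[H,L_a],R_b]=0$, where $H$ is a hermitian operator and $L_a,R_b$ are left and right multiplications. The ball topology, the generalized Gleason theorem, Sinclair's theorem and the innerness of derivations are not used. The proof also shows that the Fatou property, strong symmetry and $\sigma$-finiteness can be removed from the hypotheses.
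\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short and complete answer to the following question, which goes back to the 1980s.

\begin{quest}[\cite{CMS,Sukochev}]\label{q}
What is the general form of a surjective isometry between symmetric spaces of operators affiliated with semifinite von Neumann algebras?
\end{quest}

Huang and Sukochev \cite{HS} answered it for order continuous norms. Fang, Guo, Huang and Sukochev \cite{FGHS} answered it for strongly symmetric spaces with the Fatou property over $\sigma$-finite algebras. Theorem \ref{main} below contains the latter result and applies to arbitrary symmetric Banach spaces over the same two classes of algebras. All spaces are complex and all isometries are linear.

\subsection{Isometries on function spaces and on noncommutative $L_p$-spaces}
Banach \cite{Banach} and Lamperti \cite{Lamperti} found the isometries of $\ell_p$ and $L_p$. Lumer \cite{Lumer1,Lumer2} observed that an isometry can be recovered from its action, by conjugation, on hermitian operators. This method led to the theorems of Zaidenberg \cite{Zaidenberg} for symmetric function spaces and of Arazy \cite{Arazy} for symmetric sequence spaces; see \cite{FJ} for an account. The noncommutative theory starts with Kadison's theorem on operator algebras \cite{K51}, and Yeadon \cite{Yeadon} settled the case of semifinite $L_p$-spaces.

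\subsection{Isometries on noncommutative symmetric spaces}
Sourour \cite{Sourour} applied Lumer's method to separable norm ideals, and Sukochev \cite{Sukochev} applied it to separable spaces over hyperfinite factors of type $II$. Aminov and Chilin \cite{AC} treated perfect norm ideals. General algebras were reached in \cite{HS,FGHS}. Guo and Huang \cite{GH} have since studied real isometries between self-adjoint parts, for order continuous norms. We prove the following.

\begin{theorem}\label{main}
Let $\cM_1$ and $\cM_2$ be von Neumann algebras with semifinite faithful normal traces $\tau_1$ and $\tau_2$, each of which is atomless, or atomic with all atoms of the same trace. Let $E=E(\cM_1,\tau_1)$ and $F=F(\cM_2,\tau_2)$ be symmetric spaces, and assume that $\norm{\cdot}_F$ is not proportional to $\norm{\cdot}_2$. Let $T:E\to F$ be a surjective isometry. Then there are a central projection $z\in\cM_2$ and surjective Jordan $*$-isomorphisms $J,K:\cM_1\to\cM_2$ such that, for all $a\in\cM_1$ and $x\in E$,
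\begin{align}
T(ax)&=J(a)T(x)z+T(x)J(a)(\one-z),\label{left}\\
T(xa)&=T(x)K(a)z+K(a)T(x)(\one-z).\label{right}
\end{align}
Moreover, there are elements $A_i\in F$, $i\in I$, with pairwise orthogonal left supports, and elements $B_i\in F$, $i\in I$, with pairwise orthogonal right supports, such that
\begin{equation}\label{elementary}
T(x)=\sigma(F,F^\times)\text{-}\sum_{i\in I}\big(J(x)A_iz+B_iJ(x)(\one-z)\big),\qquad x\in E\cap\cM_1 .
\end{equation}
If $\cM_1$ is $\sigma$-finite, then $I$ is at most countable. If $\tau_1$ is finite, then one term suffices.
\end{theorem}

The first main theorem of \cite{FGHS} (stated in Section 1.3 and proved in Chapter 4 there) is formula \eqref{elementary} under additional assumptions: both algebras are $\sigma$-finite, and both spaces are strongly symmetric, non-Hilbertian and have the Fatou property. We do not revisit the applications given in the later chapters of \cite{FGHS}. Some restriction on the atoms is necessary, by an example in \cite{HS}.

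\subsection{The method and its relation to earlier proofs}
The proof in \cite{FGHS} has three stages. First, the ball topology of Godefroy and Kalton \cite{GK} gives the weak continuity of isometries and hermitian operators. Second, as in \cite{HS}, a hermitian operator is transferred to a $C^*$-algebra by means of the generalized Gleason theorem, and is identified there by Sinclair's theorem \cite{Sinclair} and the theory of derivations. Third, $J$ is built from the description in \cite{HS} of the hermitian operators with hermitian square, and is then shown to be normal and surjective.

We do not classify hermitian operators in order to prove Theorem \ref{main}. We show only that
\begin{equation}\label{intro}
[[H,L_a],R_b]=0
\end{equation}
for every hermitian $H$, where $L_ax=ax$ and $R_bx=xb$. To pass from projections to an arbitrary element $x$ of the space, we use a functional which norms $x+\lambda e$, where $e$ is a $\tau$-finite projection and $\lambda$ is large. No approximation of $x$ is involved, so weak continuity is never needed. The Leibniz rule and \eqref{intro} then produce the projection $z$, and taking commutants gives the surjectivity of $J$. The classification of hermitian operators comes out as a by-product (Corollary \ref{herm}).

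Several ingredients are borrowed. Lemmas \ref{pair} and \ref{rotation} and Step 1 of Proposition \ref{orth} adapt an argument of Arazy \cite{Arazy} (see also \cite{ST}), which is used in \cite{HS} as well. The orthogonality relation of Proposition \ref{orth} appears, under stronger hypotheses, in \cite{Sourour,HS,FGHS}, and those papers also exploit the fact that the square of $TL_aT^{-1}$ is hermitian for $a=a^*$. Turning a condition on zero products into an identity by means of idempotents is a familiar device in ring theory \cite{Bresar,CKL}. The computation in Proposition \ref{split} is in the spirit of Posner's theorem on products of derivations \cite{Posner} (see also \cite{BP}). Lemmas \ref{average} and \ref{commutant} are versions of classical facts, and we include their proofs.

\section{Preliminaries}

This section fixes the notation and lists the standard facts that we use; see \cite{Tak} for von Neumann algebras and \cite{FK,DPS} for noncommutative integration. Throughout, $\cM$ is a von Neumann algebra with a semifinite faithful normal trace $\tau$, and $\cM$ is atomless, or atomic with all atoms of the same trace.

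\subsection{Projections and $\tau$-measurable operators}
We write $p^\perp=\one-p$ for a projection $p$. The $\tau$-finite projections form an upward directed set, and every projection is the supremum of its $\tau$-finite subprojections. Our assumption on $\cM$ enters through the following property.
\begin{itemize}
\item[(D)] A projection $p$ has subprojections of every finite trace $t\in[0,\tau(p)]$, provided that, in the atomic case, $t$ is an integer multiple of the trace of an atom.
\end{itemize}
Equivalent $\tau$-finite projections have equivalent complements. Hence a partial isometry $v$ with $\tau(v^*v)<\infty$ can be written as $v=uv^*v$ with $u\in\cM$ unitary. If $c,d\in\cM$ and $c\cM d=\{0\}$, then the central supports of $c$ and $d$ are orthogonal.

Let $S(\cM,\tau)$ be the $*$-algebra of $\tau$-measurable operators. For $x\in S(\cM,\tau)$, we denote by $l(x)$ and $r(x)$ its left and right supports, and by $e^{|x|}$ the spectral measure of $|x|$. The singular value function of $x$ is
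\[
\mu(t;x)=\inf\{s\ge0:\ d_x(s)\le t\},\qquad\text{where } d_x(s)=\tau\big(e^{|x|}(s,\infty)\big).
\]
We have $\tau(|x|)=\int_0^\infty\mu(t;x)\,dt$, and $\mu(x)\le\mu(y)$ if and only if $d_x\le d_y$. Let $\cF(\tau)=\{x\in\cM:\tau(r(x))<\infty\}$. This ideal is weakly dense in $\cM$ and norm dense in $L_2(\cM,\tau)$.

\subsection{Symmetric spaces}
\begin{definition}
A \emph{symmetric space} is a non-zero linear subspace $E=E(\cM,\tau)$ of $S(\cM,\tau)$ with a complete norm such that $x\in E$, $y\in S(\cM,\tau)$ and $\mu(y)\le\mu(x)$ imply $y\in E$ and $\norm{y}_E\le\norm{x}_E$.
\end{definition}

Such a space is invariant under the involution, which is isometric, and
\[
\norm{axb}_E\le\norm{a}_\infty\norm{x}_E\norm{b}_\infty,\qquad a,b\in\cM,\ x\in E.
\]
Thus $L_a$ and $R_b$ belong to the algebra $B(E)$ of bounded operators on $E$. The space $E$ contains a non-zero projection, and hence, by (D), it contains $\cF(\tau)$. If $e$ is a projection, $b,b'\in eEe$ and $y\in e^\perp Ee^\perp$, then $d_{b+y}=d_b+d_y$. Therefore
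\begin{equation}\label{mono}
\mu(b')\le\mu(b)\quad\Longrightarrow\quad\norm{b'+y}_E\le\norm{b+y}_E.
\end{equation}
The K\"othe dual $E^\times$ consists of all $y\in S(\cM,\tau)$ with $\sup_{\norm{x}_E\le1}\tau(|xy|)<\infty$. It is an $\cM$-bimodule. For $x\in E$ and $y\in E^\times$, both $xy$ and $yx$ are integrable and $\tau(xy)=\tau(yx)$. This pairing defines the topology $\sigma(E,E^\times)$.

\subsection{Hermitian operators and Jordan $*$-isomorphisms}
Let $X$ be a Banach space. A functional $f\in X^*$ \emph{norms} $x\in X$ if $\norm{f}\le1$ and $f(x)=\norm{x}$. An operator $H\in B(X)$ is \emph{hermitian} if $f(Hx)\in\mathbb R$ whenever $f$ norms $x$. It is immediate that $THT^{-1}$ is hermitian if $H$ is hermitian and $T$ is a surjective isometry.

For $a=a^*\in\cM$, the operator $L_a$ is hermitian on $E$. Indeed, if $f$ norms $x$, then $t\mapsto\operatorname{Re}f(e^{ita}x)$ has a maximum at $t=0$, and so $\operatorname{Im}f(ax)=0$. Similarly, $R_a$ is hermitian.

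A \emph{Jordan $*$-isomorphism} between von Neumann algebras is a linear bijection which preserves squares and adjoints. It is an order isomorphism. In particular, it is normal and maps orthogonal projections to orthogonal projections. Finally, a unital linear contraction between $C^*$-algebras is positive, and hence preserves adjoints.

\section{Hermitian operators and orthogonality}\label{s:herm}

In this section we prove \eqref{intro}. We fix a symmetric space $E=E(\cM,\tau)$. By a \emph{finite system} we mean a finite family $e_1,\dots,e_n$ of pairwise orthogonal non-zero $\tau$-finite projections.

\subsection{Norming functionals}
For strongly symmetric spaces, the first lemma is the usual contractivity of a conditional expectation.

\begin{lemma}\label{average}
Let $e_1,\dots,e_n$ be a finite system with sum $e$. Then $e_iy$ is integrable for every $y\in E$, and the maps
\[
P(y)=\sum_{i=1}^n\frac{\tau(e_iy)}{\tau(e_i)}\,e_i,\qquad Q(y)=P(y)+e^\perp ye^\perp
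\]
are contractive projections on $E$.
\end{lemma}

\begin{proof}
We have $P(y)=eQ(y)$, and $Q$ is the composition of the corresponding maps for the single projections $e_i$. So it suffices to consider $Q$ for $n=1$. Put $b=eye$ and $y_0=e^\perp ye^\perp$. Since $b+y_0$ is the mean of $y$ and $(e-e^\perp)y(e-e^\perp)$, we have $\norm{b+y_0}_E\le\norm{y}_E$.

Write $e=g_1+\dots+g_m$ with projections of equal trace $s$, taking atoms in the atomic case. Let $\beta_k=\inf_{t<ks}\mu(t;b)$. For every permutation $\pi$ of $\{1,\dots,m\}$ we have $\mu\big(\sum_k\beta_{\pi(k)}g_k\big)\le\mu(b)$. Applying \eqref{mono} and averaging over $\pi$, we obtain
\[
\Big\|\frac{s(\beta_1+\dots+\beta_m)}{\tau(e)}\,e+y_0\Big\|_E\le\norm{y}_E .
\]
The numerator is a lower Riemann sum for $\int_0^{\tau(e)}\mu(t;b)\,dt=\tau(|b|)$. It equals $\tau(|b|)$ in the atomic case, and tends to $\tau(|b|)$ as $m\to\infty$ in the atomless case. Hence $b$ is integrable and $\big\|\frac{\tau(|b|)}{\tau(e)}e+y_0\big\|_E\le\norm{y}_E$.

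The same argument, applied to the element $ey$ and the $\tau$-finite projection $e\vee r(ey)$, shows that $ey$ is integrable. Now $|\tau(ey)|=|\tau(b)|\le\tau(|b|)$, and \eqref{mono} gives $\norm{Q(y)}_E\le\norm{y}_E$.
\end{proof}

The next lemma is the source of all our information about non-Hilbertian norms.

\begin{lemma}\label{pair}
Assume that $\norm{\cdot}_E$ is not proportional to $\norm{\cdot}_2$. Then there are a finite system $e_1,\dots,e_n$ and numbers $\xi_i>0$, $\eta_i\ge0$ with $\xi_1\eta_2\ne\xi_2\eta_1$ such that
\begin{equation}\label{xf}
f=\sum_{i=1}^n\eta_i\,\tau(e_i\,\cdot)\quad\text{norms}\quad x=\sum_{i=1}^n\xi_ie_i .
\end{equation}
Moreover, \eqref{xf} remains true for every finite system $e'_1,\dots,e'_n$ with $\tau(e'_i)=\tau(e_i)$.
\end{lemma}

\begin{proof}
Fix any finite system, and let $C$ be the cone of all $x=\sum\xi_ie_i$ with $\xi_i>0$. If $f_0$ norms $x\in C$, then so does $f=f_0\circ P$, which has the form \eqref{xf}. Here $\eta_i\ge0$, because multiplying the $\xi_i$ by unimodular numbers does not change $\norm{x}_E$. Any functional of this form satisfies $f=f\circ P$, so its norm can be computed on the span of the $e_i$. The norm of an element of this span depends only on its coefficients and on the traces $\tau(e_i)$. This proves the last assertion.

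Suppose that $\eta$ is always proportional to $\xi$, and put $\rho(x)=\norm{x}_E/\norm{x}_2$. Then each $x\in C$ is normed by $\norm{x}_E\norm{x}_2^{-2}\,\tau(x\,\cdot)$. Evaluating this functional at $x'\in C$ gives
\[
\rho(x')\ge\rho(x)\cos\theta,
\]
where $\theta$ is the angle between $x$ and $x'$ in $L_2(\cM,\tau)$. Dividing this angle into $k$ equal parts, we get $\rho(x')\ge\rho(x)\cos^k(\theta/k)$. Letting $k\to\infty$ and using symmetry, we see that $\rho$ is constant on $C$, and hence on $\overline C\setminus\{0\}$.

In particular, $\rho$ takes the same value on a $\tau$-finite projection and on its non-zero subprojections. By (D), the constant is therefore a number $c$ independent of the system. By spectral approximation of $|x|$, we have $\norm{x}_E=c\norm{x}_2$ for all $x\in\cF(\tau)$. For $x\in E$, taking the supremum of $c\norm{xg}_2=\norm{xg}_E$ over the $\tau$-finite projections $g$ with $xg$ bounded gives $c\norm{x}_2\le\norm{x}_E$. As $E$ is complete and $\cF(\tau)$ is dense in $L_2(\cM,\tau)$, it follows that $E=L_2(\cM,\tau)$ and $\norm{\cdot}_E=c\norm{\cdot}_2$. This contradicts the assumption. So $\eta$ is not proportional to $\xi$ for some system and some $x$, and it remains to renumber.
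\end{proof}

\subsection{The double commutator identity}

\begin{lemma}\label{rotation}
Let $H\in B(E)$ be hermitian, let $f$ norm $x\in E$, and let $p,q\in\cM$ be orthogonal projections. Then
\[
f\big(qH(px)\big)=\overline{f\big(pH(qx)\big)} .
\]
\end{lemma}

\begin{proof}
For $|\alpha|=|\beta|=1$, the element $u=\alpha p+\beta q+(p+q)^\perp$ is unitary, so $L_u^{-1}HL_u$ is hermitian. Thus $f(u^*H(ux))$ is a real-valued trigonometric polynomial in $\alpha$ and $\beta$. Its coefficients at $\alpha\bar\beta$ and $\bar\alpha\beta$ are $f(qH(px))$ and $f(pH(qx))$, and they must be conjugate.
\end{proof}

\begin{proposition}\label{orth}
Assume that $\norm{\cdot}_E$ is not proportional to $\norm{\cdot}_2$, and let $H\in B(E)$ be hermitian. If $x\in E$ and $p,q\in\cM$ are projections with $px=xq=0$, then $pH(x)q=0$.
\end{proposition}

\begin{proof}
\emph{Step 1. If $e$ is a $\tau$-finite projection, then $e^\perp H(e)e^\perp=0$.}

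It suffices to show that $\tau(gH(e))=0$ for all $\tau$-finite projections $g\le e^\perp$. Indeed, this can then be applied to $\tau$-finite subprojections of the spectral projections of the real and imaginary parts of $e^\perp H(e)e^\perp$.

Take $e_i,\xi_i,\eta_i$ from Lemma \ref{pair}. The expression $\tau(gH(e))$ is additive in $e$ and in $g$, so we may assume that $0<\tau(e)\le\tau(e_1)$ and $0<\tau(g)\le\tau(e_2)$. By (D), there is a finite system with the same traces as $e_1,\dots,e_n$ whose first two members majorize $e$ and $g$, respectively. Lemma \ref{rotation}, applied to the pair \eqref{xf} for this system, gives
\[
\xi_1\eta_2\,\tau(gH(e))=\xi_2\eta_1\,\overline{\tau(eH(g))}.
\]
On the other hand, a positive multiple of $\tau((e+g)\,\cdot)$ norms $e+g$, by Lemma \ref{average} with $n=1$. For this pair, Lemma \ref{rotation} gives $\tau(gH(e))=\overline{\tau(eH(g))}$. Since $\xi_1\eta_2\ne\xi_2\eta_1$, we conclude that $\tau(gH(e))=0$.

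\smallskip
\emph{Step 2. If $e\neq0$ is a $\tau$-finite projection, $x\in E$ and $ex=xe=0$, then $\tau(eH(x))=0$.}

Let $Q$ be the projection of Lemma \ref{average} for the single projection $e$. Choose $\lambda>\norm{x}_E/\norm{e}_E$ and a functional $f$ which norms $x+\lambda e$. Since $Q$ fixes $x+\lambda e$, we may replace $f$ by $f\circ Q$, and so assume that $f=f\circ Q$. We have $f(e)\ne0$, because
\[
|f(x)|\le\norm{x}_E<\lambda\norm{e}_E\le\norm{x+\lambda e}_E=f(x)+\lambda f(e).
\]
Lemma \ref{rotation}, for the element $x+\lambda e$ and the projections $e^\perp$ and $e$, gives
\[
f\big(eH(x)\big)=\lambda\,\overline{f\big(e^\perp H(e)\big)} .
\]
Since $f=f\circ Q$, the left-hand side equals $f(e)\,\tau(eH(x))/\tau(e)$. The right-hand side vanishes, because $Q(e^\perp H(e))=e^\perp H(e)e^\perp=0$ by Step 1.

\smallskip
\emph{Step 3. The general case.}

Suppose that $y=pH(x)q\ne0$. Let $y=w|y|$ be the polar decomposition, and let $e\le r(y)$ be a non-zero $\tau$-finite projection. Then $v=we$ is a partial isometry with $v^*v=e\le q$ and $vv^*\le p$. Choose a unitary $u$ with $ue=v$. We have $eu^*x=v^*x=0$ and $u^*xe=0$. Step 2, applied to the hermitian operator $L_u^{-1}HL_u$ and the element $u^*x$, yields
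\[
0=\tau\big(eu^*H(x)\big)=\tau\big(v^*H(x)e\big)=\tau(v^*ye)=\tau(e|y|e)>0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{double}
Assume that $\norm{\cdot}_E$ is not proportional to $\norm{\cdot}_2$. If $H\in B(E)$ is a linear combination of hermitian operators, then
\[
[[H,L_a],R_b]=0,\qquad a,b\in\cM .
\]
\end{theorem}

\begin{proof}
The span of the projections is norm dense in $\cM$, so we may assume that $H$ is hermitian and that $a,b$ are projections. For any $S\in B(E)$,
\[
[S,L_a]=L_{a^\perp}SL_a-L_aSL_{a^\perp},\qquad [S,R_b]=R_{b^\perp}SR_b-R_bSR_{b^\perp}.
\]
Hence $[[H,L_a],R_b]$ is a signed sum of the four operators $x\mapsto pH(p^\perp xq^\perp)q$, where $p\in\{a,a^\perp\}$ and $q\in\{b,b^\perp\}$. Each of them vanishes by Proposition \ref{orth}.
\end{proof}

\section{Elementary form of surjective isometries}

In this section we deduce Theorem \ref{main} from Theorem \ref{double}. For $\cA\subset B(E)$, we write $\cA'$ for the commutant of $\cA$ in $B(E)$.

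\subsection{Algebras of multiplications}
The first two lemmas hold for every symmetric space $E=E(\cM,\tau)$.

\begin{lemma}\label{commutant}
If $S\in B(E)$ commutes with all right multiplications, then $S=L_a$ for a unique $a\in\cM$, and $\norm{a}_\infty=\norm{S}$. The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
For a $\tau$-finite projection $e$, put $a_e=S(e)$. Then $a_eg=S(g)$ for all projections $g\le e$; in particular, $a_e=a_ee$. If $\lambda>\norm{S}$ and $g=e^{|a_e|}(\lambda,\infty)$, then $g\le e$ and
\[
\lambda\norm{g}_E\le\norm{a_eg}_E\le\norm{S}\norm{g}_E,
\]
so $g=0$. Thus $\norm{a_e}_\infty\le\norm{S}$. Let $a\in\cM$ be a weak cluster point of the net $(a_e)$. Then $\norm{a}_\infty\le\norm{S}$, and $ae=S(e)$ for all $\tau$-finite $e$.

For $x\in\cF(\tau)$ we get $S(x)=S(l(x))x=ax$. For $x\in E$ we get $(S(x)-ax)g=0$ whenever $g$ is a $\tau$-finite projection with $xg$ bounded. These projections have supremum $\one$, so $S=L_a$, and then $\norm{S}\le\norm{a}_\infty$. Uniqueness follows from $\cF(\tau)\subset E$. The last assertion follows by applying the first to $x\mapsto S(x^*)^*$.
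\end{proof}

For a central projection $z\in\cM$, define
\[
\Lambda_z(a)=L_{az}+R_{az^\perp},\qquad \cC_z=\{\Lambda_z(a):a\in\cM\}.
\]
Thus $\cC_{\one}$ and $\cC_0$ are the algebras of left and of right multiplications. The map $\Lambda_z$ is linear and unital, and it preserves squares. Since $L_z\Lambda_z(a)=L_{az}$ and $L_{z^\perp}\Lambda_z(a)=R_{az^\perp}$, Lemma \ref{commutant} shows that
\begin{equation}\label{lower}
\norm{a}_\infty\le\norm{\Lambda_z(a)} .
\end{equation}

\begin{lemma}\label{Cz}
Let $z,w\in\cM$ be central projections.
\begin{enumerate}
\item $\cC_z'=\cC_{z^\perp}$.
\item If $\cC_z\subset\cC_w$, then $\cC_z=\cC_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\cC_{z^\perp}\subset\cC_z'$. If $S\in\cC_z'$, then $L_zS$ commutes with all left multiplications and $L_{z^\perp}S$ commutes with all right multiplications. By Lemma \ref{commutant}, $S=L_zS+L_{z^\perp}S\in\cC_{z^\perp}$.

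(2) Let $c=zw^\perp$ and $a\in\cM$. Then $\Lambda_z(a)=\Lambda_w(b)$ for some $b$, and multiplying by $L_c$ gives $L_{ac}=R_{bc}$. So $L_{ac}$ commutes with all left multiplications, that is, $ac$ is central. In the same way, $az^\perp w$ is central. Left and right multiplications by a central element agree, so $\Lambda_z(a)=\Lambda_w(a)$.
\end{proof}

\begin{proposition}\label{split}
Assume that $\norm{\cdot}_E$ is not proportional to $\norm{\cdot}_2$. If a subalgebra $\cA$ of $B(E)$ is linearly spanned by hermitian operators, then $\cA\subset\cC_z$ for some central projection $z\in\cM$.
\end{proposition}

\begin{proof}
Let $U\in\cA$. Since $L_a$ and $R_b$ commute, Theorem \ref{double} gives $[[U,R_b],L_a]=[[U,L_a],R_b]=0$. By Lemma \ref{commutant}, there are maps $\delta_U,\gamma_U:\cM\to\cM$ such that
\[
[U,L_a]=L_{\delta_U(a)},\qquad [U,R_b]=R_{\gamma_U(b)} .
\]
For $U,V\in\cA$ we have $UV\in\cA$. By the Leibniz rule,
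\[
0=[[UV,L_a],R_b]=[U,L_a][V,R_b]+[U,R_b][V,L_a].
\]
In other words,
\begin{equation}\label{polar}
\delta_U(a)\,x\,\gamma_V(b)+\delta_V(a)\,x\,\gamma_U(b)=0
\end{equation}
for all $x\in\cF(\tau)$, and hence for all $x\in\cM$.

Let $z_U$ be the supremum of the central supports of the elements $\delta_U(a)$, $a\in\cM$. Taking $V=U$ in \eqref{polar}, we get $z_U\gamma_U(b)=0$. Multiplying \eqref{polar} by $z_U$ therefore leaves $\delta_U(a)x\gamma_V(b)=0$, and so $z_U\gamma_V(b)=0$ for all $V$ and $b$. Put $z=\sup_{U\in\cA}z_U$. Then $z\gamma_U(b)=0$ and $z^\perp\delta_U(a)=0$ for all $U,a,b$. This means that $L_zU$ commutes with all right multiplications and $L_{z^\perp}U$ commutes with all left multiplications. By Lemma \ref{commutant}, $U\in\cC_z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Consider the subalgebras
\[
\cA=\{TL_aT^{-1}:a\in\cM_1\},\qquad \cB=\{TR_aT^{-1}:a\in\cM_1\}
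\]
of $B(F)$. Both are spanned by hermitian operators. By Lemma \ref{commutant} for $E$, each is the commutant of the other. Proposition \ref{split} for $F$ gives central projections $z,w\in\cM_2$ with $\cA\subset\cC_z$ and $\cB\subset\cC_w$. By Lemma \ref{Cz}(1),
\[
\cC_{z^\perp}=\cC_z'\subset\cA'=\cB\subset\cC_w .
\]
By Lemma \ref{Cz}(2), these inclusions are equalities. Hence $\cB=\cC_{z^\perp}$ and $\cA=\cB'=\cC_z$.

Consequently, the relations
\[
TL_aT^{-1}=\Lambda_z(J(a)),\qquad TR_aT^{-1}=\Lambda_{z^\perp}(K(a))
\]
define linear bijections $J,K:\cM_1\to\cM_2$. These maps are unital and preserve squares. They are contractive by \eqref{lower}, so they preserve adjoints. Thus $J$ and $K$ are Jordan $*$-isomorphisms, and the relations above are exactly \eqref{left} and \eqref{right}.

It remains to prove \eqref{elementary}. Choose pairwise orthogonal non-zero $\tau_1$-finite projections $e_i$, $i\in I$, with sum $\one$. The set $I$ is at most countable if $\cM_1$ is $\sigma$-finite, and we take the single projection $\one$ if $\tau_1$ is finite. Put
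\[
A_i=T(e_i)z,\qquad B_i=T(e_i)z^\perp .
\]
For $x\in E\cap\cM_1$, formula \eqref{left} gives
\[
T(xe_i)=J(x)A_iz+B_iJ(x)z^\perp .
\]
Taking $x=e_i$, we get $A_i=J(e_i)A_i$ and $B_i=B_iJ(e_i)$. The projections $J(e_i)$ are pairwise orthogonal, which proves the assertions about supports.

For a finite set $\alpha\subset I$, let $p_\alpha=\one-\sum_{i\in\alpha}e_i$. The difference between $T(x)$ and the partial sum of \eqref{elementary} over $\alpha$ is $T(xp_\alpha)$. By \eqref{right}, for every $y\in F^\times$,
\[
\tau_2\big(T(xp_\alpha)y\big)=\tau_2\Big(K(p_\alpha)\big(z\,yT(x)+z^\perp T(x)y\big)\Big).
\]
The operator $z\,yT(x)+z^\perp T(x)y$ is integrable, and $K(p_\alpha)\downarrow0$ because $K$ is normal. So this expression tends to $0$, and the proof is complete. \qed

\subsection{The form of hermitian operators}
We finish by recovering the description of hermitian operators given in \cite{HS} and in the appendix of \cite{FGHS}, now for all symmetric spaces. This is not needed for Theorem \ref{main}. Here we use the Kadison--Sakai theorem that every derivation of a von Neumann algebra is inner \cite{K66,Sakai}.

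\begin{cor}\label{herm}
Let $E=E(\cM,\tau)$ be a symmetric space whose norm is not proportional to $\norm{\cdot}_2$. An operator $H\in B(E)$ is hermitian if and only if $H=L_a+R_b$ for some self-adjoint $a,b\in\cM$.
\end{cor}

\begin{proof}
Only the necessity needs proof. By Theorem \ref{double} and Lemma \ref{commutant}, $[H,L_c]=L_{\delta(c)}$ for a map $\delta:\cM\to\cM$, which is a derivation. Choose $a\in\cM$ with $\delta=[a,\cdot\,]$. Then $H-L_a$ commutes with all left multiplications, so $H=L_a+R_b$ for some $b\in\cM$. The operator
\[
H-L_{\operatorname{Re}a}-R_{\operatorname{Re}b}=i\,(L_{\operatorname{Im}a}+R_{\operatorname{Im}b})
\]
is both hermitian and $i$ times a hermitian operator. Its numerical range is therefore $\{0\}$, and on a complex Banach space this forces the operator to be zero \cite{Lumer1}.
\end{proof}

\end{document}
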